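# MIMO Multichannel Beamforming: Ordered Eigenvalue Distributions of Complex Noncentral Wishart Matrices Using Gaussian Orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the results of Jin, McKay, Gao and Collings on the ordered eigenvalues of complex noncentral Wishart matrices. We obtain the exact marginal distribution of every eigenvalue, and its first-order expansion at the origin, for non-centrality matrices of any rank. Earlier proofs start from the noncentral joint eigenvalue density, which is derived using zonal polynomials, group characters or a matrix diffusion. We start from the central density, and introduce the mean by counting degrees of polynomials. The exact distributions are then read off from the coefficients of one determinant. The argument also covers repeated non-centrality eigenvalues, and corrects two constants in the arXiv version of the original statements.

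## I. Introduction

A multiple-input multiple-output (MIMO) system with channel knowledge at both ends can send independent streams along the eigenmodes of the channel [1], [2]. This scheme is known as multichannel beamforming (MB). In Ricean fading, the signal to noise ratio (SNR) of its $k$th stream is proportional to the $k$th largest eigenvalue of a complex noncentral Wishart matrix.

In [3], the cumulative distribution function (c.d.f.) of each of these eigenvalues was found for a mean of arbitrary rank, together with the leading term of its probability density function (p.d.f.) at the origin. The proof takes the joint p.d.f. of James [4], converts its matrix hypergeometric function into a determinant using [5], lowers the rank by a limit, and integrates over ordered regions. In [6]–[8], the integration step was organized into general formulas covering many ensembles. These works also take the noncentral joint p.d.f. as given.

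Most of the difficulty lies in that joint p.d.f. A nonzero mean couples the singular values to the singular vectors, and removing the latter leads to the Berezin–Karpelevich integral over two unitary groups. In [9], [10], this integral was evaluated by finding the radial part of the matrix Laplacian and solving a diffusion equation. In [11], [12], it was evaluated by character expansions. Alternatively, the eigenvalues can be identified by stochastic calculus with non-colliding squared Bessel processes [13], whose transition density is given by the Karlin–McGregor formula.

In this paper we replace these computations with one observation. If a polynomial of a Gaussian matrix is orthogonal to all polynomials of lower degree, then its expectation after a shift by $\mathbf M$ equals its leading form at $\mathbf M$. A determinant of Laguerre polynomials divided by a Vandermonde determinant has this orthogonality, as the *central* Wishart p.d.f. shows at once. This gives all symmetric moments of the noncentral eigenvalues, and hence their distribution. We evaluate no group integral and solve no differential equation. The only distributional results quoted are the central Wishart eigenvalue p.d.f. and the scalar noncentral chi-square p.d.f.

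Several ingredients are known. The Gaussian observation is a standard property of Wick polynomials [14]. The determinant ratios are multivariate Laguerre polynomials. Their relation to Schur polynomials is known from the theory of Calogero–Sutherland operators [15], and their real analogues were studied as elements of Wiener chaos in [16]. In [17], scalar Laguerre polynomials were used to compute correlation kernels once the noncentral joint p.d.f. was in hand. Counting eigenvalues with a generating function is also standard [18].

The work closest in spirit is [19]. It shows that the Harish-Chandra–Itzykson–Zuber formula is equivalent to the unitarity of multiplication by a Vandermonde determinant between two Gaussian spaces of holomorphic functions. Unitarity is obtained there from Harish-Chandra's radial-part formula or from orthogonality of characters. The contribution here is to derive the noncentral distribution from the central one by a degree count, an argument we have not found in the literature.

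## II. System Model

Let the channel be $\mathbf H=\varepsilon(\sqrt K\,\bar{\mathbf H}+\tilde{\mathbf H})$, where $K$ is the Ricean factor, $\varepsilon^2=1/(K+1)$, and $\tilde{\mathbf H}$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Denote the smaller and larger dimensions of $\mathbf H$ by $s$ and $t$, and put $\nu=t-s$. The deterministic part satisfies $\|\bar{\mathbf H}\|^2=st$, where $\|\cdot\|$ is the Frobenius norm.

After a conjugate transposition if necessary, $\mathbf H/\varepsilon$ is an $s\times t$ matrix $\mathbf M+\mathbf G$, where $\mathbf M$ is deterministic and $\mathbf G$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Define
$$
\mathbf S=(\mathbf M+\mathbf G)(\mathbf M+\mathbf G)^\dagger,\qquad \boldsymbol\Omega=\mathbf M\mathbf M^\dagger .
$$
Let $\phi_1\ge\dots\ge\phi_s$ be the eigenvalues of $\mathbf S$, let $\lambda_1\ge\dots\ge\lambda_s$ be those of $\boldsymbol\Omega$, and let $L$ be the rank of $\boldsymbol\Omega$. An MB system using $r$ eigenmodes with fixed powers $p_1,\dots,p_r$ has subchannel SNRs $\varepsilon^2p_k\phi_k$.

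We write $|a_{ij}|$ for the determinant with entries $a_{ij}$, and set
$$
\Delta(\mathbf y)=|y_j^{s-i}|=\prod_{i<j}(y_i-y_j),\qquad \Gamma_m(n)=\prod_{i=1}^m(n-i)!\,.
$$
Empty products equal one. We use the following two classical facts.

1. The unordered eigenvalues of $\mathbf G\mathbf G^\dagger$ have a p.d.f. on $(0,\infty)^s$ proportional to (see [1], [18])
$$
\Delta(\mathbf y)^2\prod_{j=1}^s y_j^\nu e^{-y_j}.\tag{1}
$$
2. For a vector of $\nu+1$ independent unit-variance complex Gaussians whose mean has squared norm $\lambda$, the squared norm has the (scaled) noncentral chi-square p.d.f.
$$
w(\lambda,y)=e^{-\lambda-y}\sum_{n\ge0}\frac{\lambda^ny^{n+\nu}}{n!\,(n+\nu)!}.\tag{2}
$$
For $\lambda>0$ this equals $e^{-\lambda-y}(y/\lambda)^{\nu/2}I_\nu(2\sqrt{\lambda y})$, where $I_\nu$ is the modified Bessel function.

## III. Statistical Properties of the Ordered Eigenvalues

As in [3], the theorems are stated for $\lambda_1>\dots>\lambda_L>0$, with any rank $0\le L\le s$. Put
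$$
V=\Gamma_{s-L}(s-L)\prod_{i=1}^L\lambda_i^{s-L}\prod_{i<j\le L}(\lambda_i-\lambda_j).\tag{3}
$$

### A. Exact Ordered Eigenvalue Distributions

Define
$$
v_j(y)=\begin{cases}\lambda_j^{\nu/2}\,w(\lambda_j,y),&j\le L,\\ y^{t-j}e^{-y},&j>L,\end{cases}
$$
and let $\boldsymbol\Psi(x)$ and $\boldsymbol\Xi(x)$ be the $s\times s$ matrices
$$
\{\boldsymbol\Psi(x)\}_{i,j}=\int_x^\infty y^{s-i}v_j(y)\,dy,\qquad \boldsymbol\Xi(x)=\boldsymbol\Psi(0)-\boldsymbol\Psi(x).
$$
These are the matrices of [3]. Indeed, substituting $y=u^2/2$ in the first $L$ columns gives
$$
\{\boldsymbol\Psi(x)\}_{i,j}=\begin{cases}2^{(2i-s-t)/2}\,Q_{s+t-2i+1,\,t-s}\big(\sqrt{2\lambda_j},\sqrt{2x}\big),&j\le L,\\ \Gamma(t+s-i-j+1,x),&j>L,\end{cases}
$$
where $Q_{p,q}(a,b)=\int_b^\infty u^pe^{-(u^2+a^2)/2}I_q(au)\,du$ is the Nuttall $Q$-function and $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function.

We begin with the two extreme eigenvalues.

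**Theorem 1.** For $x\ge0$, the smallest eigenvalue satisfies
$$
F_{\phi_s}(x)=1-|\boldsymbol\Psi(x)|/|\boldsymbol\Psi(0)|.
$$

*Proof:* See Appendix A.

**Theorem 2.** For $x\ge0$, the largest eigenvalue satisfies
$$
F_{\phi_1}(x)=|\boldsymbol\Xi(x)|/|\boldsymbol\Psi(0)|.
$$

*Proof:* See Appendix B.

The remaining eigenvalues follow recursively. For $I\subseteq\{1,\dots,s\}$, form $\boldsymbol\Theta_I(x)$ by taking the rows indexed by $I$ from $\boldsymbol\Xi(x)$ and the other rows from $\boldsymbol\Psi(x)$.

**Theorem 3.** For $2\le k\le s$ and $x\ge0$,
$$
F_{\phi_k}(x)=F_{\phi_{k-1}}(x)+c\sum_{\#I=s-k+1}|\boldsymbol\Theta_I(x)|,
$$
where
$$
c=\frac1{|\boldsymbol\Psi(0)|}=\frac{\prod_{i=1}^L\lambda_i^{-\nu/2}}{V\,\Gamma_{s-L}(t-L)}.\tag{4}
$$

*Proof:* See Appendix C.

### B. Asymptotic Ordered Eigenvalue Distributions

Fix $k$, and put $s_k=s-k+1$, $t_k=t-k+1$ and $d_k=s_kt_k-1$. In terms of the Laguerre polynomials $L_n^{(\nu)}(x)=\sum_{l=0}^n\binom{n+\nu}{n-l}(-x)^l/l!$, let
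$$
h_i(\lambda)=\begin{cases}L_{s-i}^{(\nu)}(-\lambda),&i<k,\\ \lambda^{s-i}e^{-\lambda},&i\ge k,\end{cases}
\qquad
\{\mathbf X\}_{i,j}=\begin{cases}h_i(\lambda_j),&j\le L,\\ h_i^{(s-j)}(0),&j>L.\end{cases}
$$
For $j>L$, the entries are $\binom{t-i}{j-i}$ when $i<k$ and $j\ge i$, and $(-1)^{i-j}(s-j)!/(i-j)!$ when $i\ge k$ and $j\le i$. The other entries of these columns vanish. Thus $\mathbf X$ is also the matrix used in [3].

**Theorem 4.** For $1\le k\le s$, as $x\to0^+$,
$$
f_{\phi_k}(x)=a_kx^{d_k}+O(x^{d_k+1}),\qquad F_{\phi_k}(x)=\frac{a_k}{d_k+1}x^{d_k+1}+O(x^{d_k+2}),
$$
where
$$
a_k=\frac{s_kt_k\,\Gamma_{k-1}(s)\,\Gamma_{s_k}(s_k)}{\Gamma_{s_k}(t_k+s_k)}\,\frac{|\mathbf X|}{V}>0.\tag{5}
$$
In particular, $a_1=st\,\Gamma_s(s)\,e^{-\operatorname{tr}\boldsymbol\Omega}/\Gamma_s(t+s)$.

*Proof:* See Appendix D.

*Remark 1:* The arXiv version of [3] uses the constant $c_3=V^{-1}\prod_{i\le L}\lambda_i^{-\nu/2}$, and needs two corrections. Its Theorem 3 has $c_3$ in place of $c=c_3/\Gamma_{s-L}(t-L)$. Its Theorem 4 has $c_3\prod_{i\le L}\lambda_i^{(s-t)/2}$ in place of $1/V=c_3\prod_{i\le L}\lambda_i^{(t-s)/2}$. Section V checks both points in an example. We have not compared the journal version.

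*Remark 2:* The proofs also allow repeated nonzero eigenvalues. In the notation of Appendix A, replace $v_j$ by $u_j$, take $V$ from (8), and set $c=1/V$ and $\{\mathbf X\}_{i,j}=D_jh_i$. All four theorems then hold for every $\boldsymbol\Omega$.

## IV. Performance of MIMO Multichannel Beamforming

We briefly recover the performance results of [3].

### A. Symbol Error Rate

Suppose that the symbol error rate (SER) of subchannel $k$ at SNR $u$ is $\alpha_kQ(\sqrt{2\beta_ku})$, where $Q$ is the Gaussian tail function. Integration by parts gives
$$
\mathrm{SER}_k=\frac{\alpha_k\sqrt{\beta_k}}{2\sqrt\pi}\int_0^\infty\frac{e^{-\beta_ku}}{\sqrt u}\,F_{\phi_k}\!\Big(\frac{u}{\varepsilon^2p_k}\Big)du,
$$
and Theorems 1–3 supply the integrand. By Theorem 4, $F_{\phi_k}(x)/x^{s_kt_k}$ is bounded on $(0,\infty)$. For $p_k=P/r$ and $P\to\infty$, dominated convergence therefore gives
$$
\mathrm{SER}_k\sim\frac{\alpha_ka_k\,\Gamma(s_kt_k+\frac12)}{2\sqrt\pi\,s_kt_k}\Big(\frac{\beta_k\varepsilon^2P}{r}\Big)^{-s_kt_k}.
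$$
Since $a_k>0$, the diversity order is exactly $s_kt_k$. The weakest active subchannel thus determines the average SER at high SNR.

### B. Outage Probability

With equal powers, some active subchannel falls below the threshold $\gamma_{\rm th}$ with probability $P_{\rm out}=F_{\phi_r}(\gamma_{\rm th}(K+1)r/P)$. For $r=1$, Theorem 4 and $\operatorname{tr}\boldsymbol\Omega=Kst$ give
$$
P_{\rm out}\sim\frac{\Gamma_s(s)}{\Gamma_s(t+s)}\Big(\frac{\gamma_{\rm th}(K+1)e^{-K}}{P}\Big)^{st},\qquad\gamma_{\rm th}\to0.
$$
This leading term decreases with $K$ and does not involve $L$.

## V. Numerical Example

Take $s=2$, $t=4$, $L=1$ and $\lambda_1=\lambda$. Then
$$
\boldsymbol\Psi(0)=\begin{pmatrix}\lambda(\lambda+3)&6\\ \lambda&2\end{pmatrix},\qquad|\boldsymbol\Psi(0)|=2\lambda^2.
$$
The sum in Theorem 3 equals $|\boldsymbol\Psi(0)|-|\boldsymbol\Psi(x)|-|\boldsymbol\Xi(x)|$. Theorems 1 and 2 therefore force its coefficient to be $1/(2\lambda^2)$. This agrees with (4), whereas $c_3=1/\lambda^2$.

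For the same channel, (5) gives $a_2=(\lambda+3-3e^{-\lambda})/(2\lambda)$, which tends to $2$ as $\lambda\to0$. The ordered central p.d.f. is $\frac1{12}(y_1-y_2)^2y_1^2y_2^2e^{-y_1-y_2}$, and it gives $f_{\phi_2}(x)\sim\frac{4!}{12}x^2=2x^2$, as expected. The uncorrected constant has an extra factor $\lambda^{-2}$ and diverges.

## VI. Conclusion

We have derived the exact and first-order marginal eigenvalue distributions of complex noncentral Wishart matrices from the central eigenvalue p.d.f. The mean enters through an elementary property of Gaussian orthogonal polynomials, and may have any rank and any eigenvalue multiplicities. A single generating function then gives all of the distributions needed for the SER and outage analysis of MB systems.

## Appendix A: Proof of Theorem 1

We prove three lemmas, which serve all four theorems. A *polynomial* in a complex matrix means a polynomial in the real and imaginary parts of its entries. Its *leading form* is its homogeneous part of highest degree. Translating the Gaussian density shows that, for measurable $p$ of at most polynomial growth,
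$$
E\{p(\mathbf M+\mathbf G)\}=e^{-\|\mathbf M\|^2}E\big\{p(\mathbf G)\,e^{2\operatorname{Re}\operatorname{tr}\mathbf M^\dagger\mathbf G}\big\}.\tag{6}
$$

**Lemma 1.** Let $p$ be a polynomial of degree $n$ with leading form $p_n$. If $E\{p(\mathbf G)q(\mathbf G)\}=0$ for every polynomial $q$ of degree less than $n$, then $E\{p(\mathbf M+\mathbf G)\}=p_n(\mathbf M)$ for all $\mathbf M$.

*Proof:* Expanding $p(\mathbf M+\mathbf G)$ shows that the left side of (6) is $p_n(\mathbf M)$ plus a polynomial in $\mathbf M$ of degree less than $n$. On the right side, expand the exponential inside the expectation, as the Gaussian tails permit. Its terms of degree less than $n$ contribute zero by hypothesis. Hence the Taylor series of the right side in $\mathbf M$ has no terms of degree less than $n$. ∎

Let $\ell_n$ be the monic orthogonal polynomial of degree $n$ for the weight $y^\nu e^{-y}$ on $(0,\infty)$. We will not need a formula for it. For integers $n_1>\dots>n_s\ge0$, put
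$$
A_{\mathbf n}(\mathbf y)=\frac{|\ell_{n_i}(y_j)|}{\Delta(\mathbf y)},\qquad B_{\mathbf n}(\mathbf y)=\frac{|y_j^{n_i}|}{\Delta(\mathbf y)}.
$$
The numerators are antisymmetric, so both ratios are symmetric polynomials. Both have degree $d=\sum_in_i-\binom s2$, and $B_{\mathbf n}$ is the leading form of $A_{\mathbf n}$.

**Lemma 2.** For every $\mathbf M$, we have $E\{A_{\mathbf n}(\phi_1,\dots,\phi_s)\}=B_{\mathbf n}(\lambda_1,\dots,\lambda_s)$.

*Proof:* Let $\mathbf y(\mathbf Z)$ list the eigenvalues of $\mathbf Z\mathbf Z^\dagger$, and put $p(\mathbf Z)=A_{\mathbf n}(\mathbf y(\mathbf Z))$. Symmetric polynomials in these eigenvalues are polynomials in the traces of powers of $\mathbf Z\mathbf Z^\dagger$. Thus $p$ is a polynomial of degree $2d$ with leading form $B_{\mathbf n}(\mathbf y(\mathbf Z))$. By Lemma 1, it suffices to prove that $E\{p(\mathbf G)q(\mathbf G)\}=0$ whenever $\deg q<2d$.

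Both $p$ and the distribution of $\mathbf G$ are invariant under $\mathbf Z\mapsto\mathbf U_1\mathbf Z\mathbf U_2$ for unitary $\mathbf U_1,\mathbf U_2$. Averaging $q$ over these maps preserves the expectation and does not raise the degree, so we may assume that $q$ is invariant too. On real diagonal matrices, $q$ is then symmetric in the diagonal entries and even in each of them. By the singular value decomposition, $q(\mathbf Z)=R(\mathbf y(\mathbf Z))$ for a symmetric polynomial $R$ of degree less than $d$.

By (1), the expectation is a constant multiple of
$$
\int_{(0,\infty)^s}|\ell_{n_i}(y_j)|\;\Delta(\mathbf y)R(\mathbf y)\prod_jy_j^\nu e^{-y_j}\,d\mathbf y.
$$
Take a term $\pm\prod_j\ell_{n_{\pi(j)}}(y_j)$ of the determinant and a monomial $\prod_jy_j^{e_j}$ of $\Delta R$. Since $\sum_je_j<\sum_jn_j$, some $j$ has $e_j<n_{\pi(j)}$. The integral over that $y_j$ is zero. ∎

Applying Lemma 2 to $1\times(\nu+1)$ matrices gives
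$$
\int_0^\infty\ell_n(y)\,w(\lambda,y)\,dy=\lambda^n.\tag{7}
$$

To treat all ranks at once, let $\rho_j$ be the number of indices $l>j$ with $\lambda_l=\lambda_j$, and define
$$
D_jh=h^{(\rho_j)}(\lambda_j),\qquad u_j(y)=D_j\,w(\cdot,y),\qquad V=\prod_j\rho_j!\prod_{i<j,\ \lambda_i\ne\lambda_j}(\lambda_i-\lambda_j).\tag{8}
$$
In the setting of Section III, $\rho_j=0$ for $j\le L$ and $\rho_j=s-j$ for $j>L$, so $V$ agrees with (3). For smooth functions $f_i$ and $R$,
$$
|f_i(y_j)|=R(\mathbf y)\Delta(\mathbf y)\ \text{ for all }\mathbf y\quad\Longrightarrow\quad|D_jf_i|=R(\boldsymbol\lambda)\,V.\tag{9}
$$
To see this, apply $\prod_j\partial_{y_j}^{\rho_j}$ at $\mathbf y=\boldsymbol\lambda$. Exactly $\sum_j\rho_j$ linear factors of $\Delta$ vanish there, so a term of the product rule survives only if all derivatives fall on those factors. The factors belonging to a group of $m$ equal eigenvalues form a Vandermonde determinant of order $m$, whose derivative is $(m-1)!\cdots1!\,0!$.

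**Lemma 3.** For every $\mathbf M$ and every bounded measurable $g$,
$$
E\Big\{\prod_{j=1}^sg(\phi_j)\Big\}=\frac1V\left|\int_0^\infty g(y)\,y^{s-i}u_j(y)\,dy\right|.\tag{10}
$$

*Proof:* For complex $\lambda$, the modulus of (2) is at most $y^\nu e^{|\lambda|-y+2\sqrt{|\lambda|y}}$. By Cauchy's estimate, $w$ and each of its $\lambda$-derivatives are $O(e^{-y/2})$, locally uniformly in $\lambda$. We may therefore apply $D_j$ under the integral in (7).

We claim that every symmetric function $F$ that is polynomial, or bounded and measurable, satisfies
$$
E\{F(\boldsymbol\phi)\}=\frac1V\int_{(0,\infty)^s}F(\mathbf y)\,\Delta(\mathbf y)\prod_ju_j(y_j)\,d\mathbf y.\tag{11}
$$
For $F=A_{\mathbf n}$, we have $F\Delta=|\ell_{n_i}(y_j)|$. Integrating column by column and using (7) and (9), the right side becomes $|D_j\lambda^{n_i}|/V=B_{\mathbf n}(\boldsymbol\lambda)$. This equals the left side by Lemma 2.

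The $A_{\mathbf n}$ span the symmetric polynomials, as one sees by expanding $F\Delta$ in the products $\prod_j\ell_{n_j}(y_j)$ and antisymmetrizing. Thus (11) holds for all symmetric polynomials.

Consequently, the distribution of $\boldsymbol\phi$ and the signed measure on the right of (11) have the same moments, once each is averaged over permutations of the coordinates. The function $\exp(\frac14\sum_jy_j)$ is absolutely integrable for both, because $\sum_j\phi_j=\|\mathbf M+\mathbf G\|^2$ and $u_j(y)=O(e^{-y/2})$. Their Fourier transforms are therefore analytic in a tube around $\mathbb R^s$, with the same Taylor series at zero. The two averaged measures coincide, which proves (11).

Finally, take $F=\prod_jg(y_j)$. Then $F\Delta=|g(y_j)y_j^{s-i}|$, and integrating column by column gives (10). ∎

We now return to the setting of Section III. For $j\le L$, we have $u_j=\lambda_j^{-\nu/2}v_j$. For $j>L$, (2) shows that $u_j$ is $v_j/(t-j)!$ plus a linear combination of $v_{j+1},\dots,v_s$. Column operations thus turn (10) into
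$$
E\Big\{\prod_jg(\phi_j)\Big\}=c\left|\int_0^\infty g(y)\,y^{s-i}v_j(y)\,dy\right|,
$$
where $c$ is the last expression in (4). Taking $g=1$ shows that $c=1/|\boldsymbol\Psi(0)|$.

Let $N(x)$ be the number of eigenvalues of $\mathbf S$ in $[0,x]$. Taking $g=z$ on $[0,x]$ and $g=1$ elsewhere gives
$$
\sum_{m=0}^s\Pr(N(x)=m)\,z^m=c\,\big|\boldsymbol\Psi(x)+z\,\boldsymbol\Xi(x)\big|.\tag{12}
$$
The event $\phi_s>x$ is the event $N(x)=0$. Setting $z=0$ proves Theorem 1. ∎

## Appendix B: Proof of Theorem 2

The event $\phi_1\le x$ is the event $N(x)=s$, and the coefficient of $z^s$ in (12) is $c\,|\boldsymbol\Xi(x)|$. ∎

## Appendix C: Proof of Theorem 3

We have $\phi_k\le x$ exactly when $N(x)\ge s-k+1$. Hence $F_{\phi_k}(x)-F_{\phi_{k-1}}(x)$ is the coefficient of $z^{s-k+1}$ in (12). Linearity of the determinant in each row gives the stated sum. ∎

## Appendix D: Proof of Theorem 4

### A. The Leading Term

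Put $m=s_k$, so that $t_k=m+\nu$. Introduce the row vectors $\mathbf u=(u_1,\dots,u_s)$ and $\mathbf Dh=(D_1h,\dots,D_sh)$. Row $i$ of $\mathbf X$ is then $\mathbf Dh_i$.

Extract the coefficient of $z^m$ as in Appendix C, but directly from (10). This writes $V\Pr(N(x)=m)$ as a sum of determinants over the sets $I$ of size $m$. By (2), a row $i\in I$ equals
$$
\int_0^xy^{s-i}\mathbf u(y)\,dy=\sum_{n\ge0}\frac{\gamma(t-i+n+1,x)}{n!\,(n+\nu)!}\,\mathbf D(\lambda^ne^{-\lambda}),\tag{13}
$$
where $\gamma(p,x)=\int_0^xy^{p-1}e^{-y}dy=x^p/p+O(x^{p+1})$. A row $i\notin I$ equals
$$
\int_x^\infty y^{s-i}\mathbf u(y)\,dy=(s-i)!\,\mathbf D\big(L_{s-i}^{(\nu)}(-\lambda)\big)+O(x),
$$
because (2) and the Leibniz rule give
$$
\int_0^\infty y^nw(\lambda,y)\,dy=e^{-\lambda}\lambda^{-\nu}\frac{d^n}{d\lambda^n}\big(\lambda^{n+\nu}e^\lambda\big)=n!\,L_n^{(\nu)}(-\lambda).
$$
The series (13) converges absolutely and locally uniformly for complex $x$. All of these rows, and hence all of the c.d.f.s, therefore extend to entire functions.

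Expand each determinant by choosing a term $n=n_i$ of (13) in each row $i\in I$. A choice contributes zero unless the $n_i$ are distinct. If they are distinct, it vanishes at $x=0$ to order at least
$$
\sum_{i\in I}(t-i+1)+\sum_{i\in I}n_i\ \ge\ m\nu+\binom{m+1}2+\binom m2=m(m+\nu).
$$
Equality requires $I=\{k,\dots,s\}$ and $\{n_i\}=\{0,\dots,m-1\}$. For these choices, the leading row vectors are scalar multiples of the rows of $\mathbf X$, with the last $m$ permuted. Summing over the permutations, with their signs, shows that the coefficient of $x^{m(m+\nu)}$ is
$$
\frac{\Gamma_{k-1}(s)\,|\mathbf X|}{\Gamma_m(m)\,\Gamma_m(m+\nu)}\,\left|\frac1{\nu+a+b+1}\right|_{a,b=0}^{m-1}.
$$
Cauchy's determinant formula evaluates the last factor as
$$
\frac{\prod_{a<b}(b-a)^2}{\prod_{a,b}(\nu+a+b+1)}=\frac{\Gamma_m(m)^2\,\Gamma_m(m+\nu)}{\Gamma_m(2m+\nu)}.
$$
With $a_k$ as in (5), we have shown that
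$$
\Pr(N(x)=s_k)=\frac{a_k}{s_kt_k}\,x^{s_kt_k}+O(x^{s_kt_k+1}).
$$
Now $F_{\phi_k}(x)=\Pr(N(x)\ge s_k)$, and larger values of $N(x)$ contribute only higher powers of $x$, by the same bound. This proves the c.d.f. expansion. Differentiating the power series proves the p.d.f. expansion.

For $k=1$, (9) with $R(\mathbf y)=e^{-\sum_jy_j}$ gives $|\mathbf X|=Ve^{-\operatorname{tr}\boldsymbol\Omega}$, and the formula for $a_1$ follows.

### B. Positivity of $a_k$

Apply (6) to the indicator of the event $\phi_k\le x$. By the symmetry $\mathbf G\mapsto-\mathbf G$, the exponential inside the expectation may be replaced by a hyperbolic cosine, which is at least one. Thus $F_{\phi_k}(x)$ is at least $e^{-\operatorname{tr}\boldsymbol\Omega}$ times its value for $\mathbf M=\mathbf 0$.

To bound that value for $x\le1$, integrate (1) over the region where $y_1,\dots,y_{k-1}>2$ and $y_k,\dots,y_s<x$. The factors of $\Delta^2$ joining the two groups are at least one, and $e^{-y_j}\ge e^{-1}$ for $j\ge k$. Rescaling the last $m$ variables by $x$ gives a lower bound that is a positive constant times $x^{m+m\nu+m(m-1)}=x^{s_kt_k}$. Hence $a_k>0$. ∎
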